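\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:pseudoconvex}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\mathsf p}
\newcommand{\eq}{\mathsf q}
\newcommand{\ex}{\mathsf x}
\newcommand{\rO}{\mathrm O}

\begin{document}

\title[Overtwisted spaces of light rays]{Causally simple spacetimes\\ with an overtwisted space of light rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

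\begin{abstract}
In every dimension $n\geq 3$ we construct a real analytic, causally simple spacetime whose space of light rays is a Hausdorff overtwisted contact manifold. Such a space is not contactomorphic to any open subset of a cosphere bundle, which answers a question of Hedicke in the negative. The metrics are explicit and have a Killing field and a homothety. The proof reduces the sky bundle by these symmetries and reads off the contact structure from an attractor of the reduced flow. Other members of the same family are causally continuous and null pseudoconvex without being causally simple, which disproves a conjecture of Bautista, Ibort, Lafuente and Low.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article shows that the light rays of a spacetime can form an overtwisted contact manifold. This happens even under causal simplicity, the condition immediately below global hyperbolicity in the causal hierarchy.

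The unparametrized, future directed, inextendible null geodesics of a strongly causal spacetime form a contact manifold $\cN$, which need not be Hausdorff; see \cite{Low89,Low06}. The basic example is a globally hyperbolic spacetime with Cauchy hypersurface $S$. Here $\cN$ is the cosphere bundle $ST^*S$, and in particular it is tight. The contact rigidity of $ST^*S$ underlies the theorem of Chernov and Nemirovski that linking of skies detects causality \cite{CN}.

Much less is known for causally simple spacetimes. Chernov \cite{Che} conjectured that they embed conformally in globally hyperbolic ones, in such a way that $\cN$ becomes an open subset of a cosphere bundle. Hedicke and Suhr \cite{HS} disproved this by an example in which $\cN$ is not Hausdorff. This left open what the contact structure can be when $\cN$ is a manifold in the usual sense. Hedicke \cite[\S1]{Hed} noted that all causal examples known to him were cosphere bundles, and asked whether this holds in general in the causally simple case. He proved it for star-shaped causally simple subsets of Minkowski space and for a class of subsets of globally hyperbolic 3-manifolds. Compact spacetimes, which are never causal, give further contact manifolds, such as standard lens spaces \cite{Suh,MR}. We know of no earlier spacetime, causal or not, for which $\cN$ has been shown to be Hausdorff and overtwisted.

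A related problem concerns the Hausdorff property itself. For strongly causal spacetimes it is equivalent to null pseudoconvexity \cite{Low90}. It was conjectured in \cite[\S1]{BILL} that strongly causal, null pseudoconvex spacetimes are causally simple. The closest result is \cite{HMSSS}, which gives a causally continuous counterexample when pseudoconvexity is required only of \emph{maximizing} null geodesics.

\subsection{Main ingredients}

Our spacetimes are $M=\R\times(0,\infty)\times S^m$, $m=n-2\geq1$, with points $(t,y,x)$ and metrics
\begin{equation}\label{eq:metric}
g_\ve=\frac{4(\dd y-A\,\dd t)(\dd y+B\,\dd t)}{(A+B)^2}+\ve^2y^2h,
\qquad A=4z^2-1,\qquad B=3+4z .
\end{equation}
Here $\ve>0$ is a constant, $h$ is the unit round metric, and $z\colon S^m\to[-1,1]$ is the height function. Think of $y$ as the distance to a deleted origin. Radial light travels outwards with speed $A$ and inwards with speed $B$. Where $A<0$ everything is carried towards the origin, and where $B<0$ everything is carried away from it. In the language of \cite{CJS}, these are regions of strong wind.

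The first step is to divide the sky bundle by translations in $t$ and dilations of $(t,y)$. What remains is a flow on a closed $2m$-manifold. For all but countably many $\ve$ it has a repeller, along which $y$ grows, and a complementary attractor, along which $y$ decays. A light ray therefore cannot come very close to the origin and then return. This gives the Hausdorff property.

The second step concerns the rays of positive energy. The Killing field $\partial_t$ is transverse to the contact structure on these rays, so the contact form is $\dd t$ plus a primitive of a closed 2-form on the quotient. This is the correspondence between symmetry reduction and quasi-contactification of Makhmali and Sagerschnig \cite[\S4.1]{MS}, which we carry out explicitly near the attractor. In our case the dilation descends to a Liouville vector field.

The last step is to examine the unique zero of this Liouville field. When $m=1$, its unstable manifold joins two discs of rays of non-positive energy, and an argument of Giroux \cite{Gir} produces an overtwisted disc. When $m\geq2$, the zero is the center of a Weinstein handle attached to an overtwisted sphere $Y$. The space $\cN$ contains the product of $Y$ with arbitrarily large discs, so it is overtwisted by a theorem of Casals, Murphy and Presas \cite{CMP}.

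\subsection{Outline of the article and main results}

In \S\ref{sec:family} we place $g_\ve$ in the causal hierarchy. It is always causally continuous, it is causally simple for $\ve\leq 1/100$, and it is not causally simple for $\ve\geq1$.

In \S\ref{sec:reduction} we study the reduced flow and show that $g_\ve$ is null pseudoconvex whenever $\ve$ lies outside a countable set $\cE$. This already disproves the conjecture of \cite{BILL}.

\begin{thmB}
For $\ve\in[1,\infty)\setminus\cE$ and every $n\geq3$, the spacetime $(M,g_\ve)$ is causally continuous and null pseudoconvex, but not causally simple.
\end{thmB}

In \S\ref{sec:contact} we turn to the contact structure and prove the main result.

\begin{thmA}
For $\ve\in(0,\frac1{100}]\setminus\cE$ and every $n\geq3$, the spacetime $(M,g_\ve)$ is causally simple, and its space of light rays is a Hausdorff overtwisted contact manifold. In particular, this space is not contactomorphic to an open subset of any cosphere bundle.
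\end{thmA}

We make no claim about causally simple \emph{subsets} of globally hyperbolic spacetimes, which are the setting of the positive results in \cite{Hed}.

\subsection{Conventions}

The signature is $(-,+,\dots,+)$. We write $\ep\leq\eq$ if $\eq\in J^+(\ep)$. A causal spacetime is \emph{causally simple} if $\leq$ is a closed relation. A strongly causal spacetime is \emph{causally continuous} if $\eq\in\overline{J^+(\ep)}$ is equivalent to $\ep\in\overline{J^-(\eq)}$. A spacetime is \emph{null pseudoconvex} if, for each compact set, all null geodesic segments with endpoints in that set lie in one compact set.

The \emph{sky bundle} $\cC$ consists of the covectors dual to future null vectors, modulo positive scaling. The space $\cN$ is the quotient of $\cC$ by the null geodesic foliation, and its contact structure is induced by the kernel of the canonical 1-form $\lambda$ of $T^*M$. Overtwistedness in dimension at least five is meant in the sense of \cite{BEM}.

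Norms, gradients and covariant derivatives on $S^m$ refer to $h$, which we also use to identify vectors with covectors. The poles $z=\pm1$ are denoted by $x_\pm$, and $\rO(m)$ is the group of isometries fixing them.

\section{A family of self-similar spacetimes}\label{sec:family}

In this section we describe the light cones of \eqref{eq:metric} and determine its causal properties.

\subsection{Light cones and symmetries}

Since $A+B=(2z+1)^2+1>0$, we can write
\[
g_\ve=-\dd t^2+c^{-2}(\dd y-w\,\dd t)^2+\ve^2y^2h,\qquad c=\tfrac12(A+B),\quad w=\tfrac12(A-B).
\]
Thus $g_\ve$ is a real analytic Lorentzian metric with $g_\ve^{-1}(\dd t,\dd t)=-1$. We orient time by increasing $t$. Then $t$ is a temporal function, so $M$ is stably causal and hence strongly causal. The translations in $t$ and the group $\rO(m)$ act by isometries. The dilations $(t,y,x)\mapsto(rt,ry,x)$ act by homotheties.

A causal curve parametrized by $t$ satisfies
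\begin{equation}\label{eq:speed}
-7\leq -B\leq \frac{\dd y}{\dd t}\leq A\leq 3 .
\end{equation}
A nonzero covector $-E\,\dd t+\eta\,\dd y+\xi$, with $\xi\in T^*S^m$, is dual to a future causal vector exactly when
\begin{equation}\label{eq:dualcone}
E-A\eta\geq0,\qquad E+B\eta\geq0,\qquad |\xi|^2\leq\ve^2y^2(E-A\eta)(E+B\eta).
\end{equation}
It is null exactly when the last inequality is an equality.

We use two elementary facts. First, causal curves in a compact set are uniformly Lipschitz as functions of $t$, and their limits are causal. By \eqref{eq:speed}, if $\ep_k\to\ep$ and $\eq_k\to\eq$ are joined by causal curves on which $y$ has a common positive lower bound, then $\ep\leq\eq$.

Second, a curve is null if $\dd y/\dd t=w$ and $x$ moves with speed $1/(\ve y)$. Let $x$ follow a shortest geodesic. In this way every event $(t,y,x)$ is joined to the half-plane $\{x=x_+\}$, both to the future and to the past. We call such a curve a \emph{turn}. Since $|w|\leq5/2$, along a turn we have
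\begin{equation}\label{eq:turn}
|\Delta\log y|\leq 8\ve,\qquad |\Delta t|\leq \pi\ve e^{8\ve}y .
\end{equation}

\subsection{Causal properties}

\begin{proposition}\label{prop:simple}
If $\ve\leq1/100$, then $(M,g_\ve)$ is causally simple.
\end{proposition}

\begin{proof}
Let $\ep\leq\eq$ and $y_0=\min\{y(\ep),y(\eq)\}$. It suffices to join $\ep$ to $\eq$ by a causal curve on which $y\geq y_0/2$. Suppose that a given causal curve from $\ep$ to $\eq$ goes below this level. Let $\ep'$ and $\eq'$ be its first and last points with $y=y_0$. By \eqref{eq:speed},
\[
t(\eq')-t(\ep')\geq \left(\tfrac1{14}+\tfrac16\right)y_0>0.23\,y_0 .
\]
Make a future turn from $\ep'$ and a past turn from $\eq'$. By \eqref{eq:turn}, each takes time less than $0.035\,y_0$ and stays in $0.92\,y_0\leq y\leq1.09\,y_0$. The two new endpoints lie in $\{x=x_+\}$ and satisfy $\Delta t>0.16\,y_0$ and $|\Delta y|\leq0.17\,y_0$. Since $A=3$ and $B=7$ there, the straight segment between them is future causal. Replace the part of the curve between $\ep'$ and $\eq'$ by these three arcs.
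\end{proof}

\begin{proposition}\label{prop:continuous}
The spacetime $(M,g_\ve)$ is causally continuous for every $\ve>0$. It is not causally simple if $\ve\geq1$.
\end{proposition}

\begin{proof}
Let $T^+(\ep)$ be the infimum of $\lim t$ over future causal curves from $\ep$ along which $y\to0$. Let $T^-(\ep)$ be the corresponding supremum over past causal curves. Both are finite, as a turn followed by a radial segment shows. Both are non-decreasing for $\leq$. By symmetry they have the form $t+y\,c^\pm(x)$, so they are continuous on each half-plane $\{x=\mathrm{const}\}$. These half-planes are timelike. Hence a neighborhood of any event lies causally between two arbitrarily close events of its own half-plane, and $T^\pm$ are continuous on $M$. In particular $T^\pm=t+O(y)$.

We claim that $T^+(\ep)<T^-(\eq)$ implies $\ep\leq\eq$. Follow nearly optimal curves from $\ep$ to the future and from $\eq$ to the past until $y$ is very small, and then make two turns. By \eqref{eq:turn}, the endpoints are joined in $\{x=x_+\}$ by a future directed segment of small slope. This proves the claim. Translating one of the events in $t$, we obtain
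\begin{equation}\label{eq:closure}
T^+(\ep)\leq T^-(\eq)\quad\Longrightarrow\quad \eq\in\overline{J^+(\ep)}\ \text{ and }\ \ep\in\overline{J^-(\eq)} .
\end{equation}

Now let $\ep_k\to\ep$ and $\eq_k\to\eq$ be joined by future causal curves. If $\ep\not\leq\eq$, these curves contain points $\mathsf r_k$ with $y(\mathsf r_k)\to0$. Then
\[
T^+(\ep_k)\leq T^+(\mathsf r_k)=T^-(\mathsf r_k)+o(1)\leq T^-(\eq_k)+o(1).
\]
So the conclusion of \eqref{eq:closure} holds for every pair in the closure of $\leq$. This proves causal continuity.

Let $\ve\geq1$, $\ep=(-1,7,x_+)$ and $\eq=(1,3,x_-)$. Radial null curves give $T^+(\ep)\leq0\leq T^-(\eq)$, so $\eq\in\overline{J^+(\ep)}$. For $\psi=(2-5z)/21$ one computes
\[
1-A\psi=\tfrac1{21}(1+z)(20z^2-28z+23),\qquad 1+B\psi=\tfrac1{21}(1-z)(27+20z).
\]
Both expressions are non-negative and their product is at least $\frac{91}{441}(1-z^2)$, whereas $|\dd\psi|^2=\frac{25}{441}(1-z^2)$. By \eqref{eq:dualcone}, the function $y\psi-t$ is non-increasing along future causal curves, and strictly decreasing where $x\neq x_\pm$. It vanishes at both $\ep$ and $\eq$. Hence $\ep\not\leq\eq$.
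\end{proof}

\section{Symmetry reduction of the sky bundle}\label{sec:reduction}

In this section we reduce the null geodesic flow to a closed manifold and find the limit sets of all reduced orbits. We then deduce that $\cN$ is Hausdorff.

\subsection{The reduced flow}

For a covector as in \eqref{eq:dualcone}, put
\[
s=\log y,\qquad u=yE,\qquad P=y\eta,\qquad Q=(u-AP)(u+BP).
\]
The canonical form is
\begin{equation}\label{eq:lambda}
\lambda=-e^{-s}u\,\dd t+P\,\dd s+\xi\cdot\dd x .
\end{equation}
Null geodesics are the zero level trajectories of $H=\frac12y^2g_\ve^{-1}=\frac12(\ve^{-2}|\xi|^2-Q)$. They satisfy
\begin{equation}\label{eq:hamilton}
\dot x=\ve^{-2}\xi,\quad D\xi=\tfrac12\nabla Q,\quad \dot u=-\tfrac12uQ_P,\quad \dot P=\tfrac12uQ_u,\quad
\dot s=-\tfrac12Q_P,\quad \dot t=\tfrac12yQ_u ,
\end{equation}
where $D$ is the covariant derivative along $x$. The first four equations involve neither $t$ nor $s$.

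The function $Q_u=(u-AP)+(u+BP)$ is positive on the future null cone. We fix the scale by $Q_u=2$. Then $\cC=\R_t\times\R_s\times X$, where
\[
X=\{(x,\xi,u,P):\ |\xi|^2=\ve^2Q,\ Q_u=2\}
\]
is an $S^m$-bundle over $S^m$. The light rays are the orbits of the complete vector field
\begin{equation}\label{eq:flow}
e^s\partial_t+\sigma\,\partial_s+v .
\end{equation}
Here $v$ is the vector field induced on $X$ by \eqref{eq:hamilton}, and $\sigma=-\frac12Q_P$. Note that $\sigma=\dd y/\dd t$ along a ray. We denote the flow of $v$ by $\Phi_\tau$.

The sign of $u$ is preserved by the flow, and $P\neq0$ where $u\leq0$. Hence $X$ is the disjoint union of the invariant sets
\[
X_0=\{u>0\},\qquad D_-=\{u\leq0,\ P>0\},\qquad D_+=\{u\leq0,\ P<0\},
\]
and $D_\pm$ are compact.

\begin{lemma}\label{lem:D}
On $D_\pm$ one has $\pm\int_0^1\sigma\circ\Phi_\tau\,\dd\tau>0$.
\end{lemma}

\begin{proof}
On $D_-$ we have $AP\leq u\leq0$, so $\sigma\leq A\leq0$ by \eqref{eq:speed}. If $\sigma=0$, then $A=0$, $u=0$ and $\xi=0$. At such a point $D\xi=-\frac12BP^2\nabla A\neq0$. So $\sigma$ does not vanish on any interval of an orbit.

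On $D_+$ we have in the same way $\sigma\geq-B\geq0$. At a zero of $\sigma$ one finds $\xi=0$ and $D\xi=-\frac12AP^2\nabla B\neq0$.
\end{proof}

On $X_0$ it is convenient to rescale covectors to $E=1$, that is, to use $\eta=P/u$ and $q=\xi/u$. With $V=(1-A\eta)(1+B\eta)$ this gives
\[
X_0=\{(x,q,\eta):\ |q|^2=\ve^2V,\ 1-A\eta\geq0,\ 1+B\eta\geq0\}.
\]
Let a prime denote the derivative along $u^{-1}v$. Then \eqref{eq:hamilton} becomes
\begin{equation}\label{eq:reduced}
x'=\ve^{-2}q,\qquad Dq=\tfrac12\nabla V+\tfrac12V_\eta\,q,\qquad \eta'=V=\ve^{-2}|q|^2,
\end{equation}
and $\sigma=-\frac12uV_\eta$. In particular, $\eta$ is strictly increasing along every non-constant orbit in $X_0$.

\subsection{Rest points and saddle connections}

\begin{lemma}\label{lem:rest}
The zeros of $v$ in $X_0$ are
\[
b=(x_+,0,-\tfrac17),\qquad a_\pm=(x_\pm,0,\tfrac13).
\]
They are hyperbolic, with stable and unstable manifolds of dimension $m$. Moreover $\sigma(b)<0<\sigma(a_\pm)$. The unstable space at $b$ is $\{q=k_bx\}$ and the stable space at $a_\pm$ is $\{q=-k_\pm x\}$, where $k_b$ and $k_\pm$ are positive, strictly increasing functions of $\ve$.
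\end{lemma}

\begin{proof}
At a zero we have $q=0$, $V=0$ and $\nabla V=0$. Exactly one factor of $V$ vanishes, and the other is positive. If $A\eta=1$, it follows that $A>0$ and $\nabla A=0$. If $B\eta=-1$, it follows that $B>0$ and $\nabla B=0$. This gives the three points.

We have $V_\eta(b)=10$ and $V_\eta(a_\pm)=-3\rho_\pm$, where $\rho_+=10/3$ and $\rho_-=2/3$. This gives the signs of $\sigma$ and shows that $(x,q)$ are local coordinates on $X_0$. In normal coordinates at the poles, the linearizations are $x'=\ve^{-2}q$ together with
\[
q'=\tfrac{20}{49}x+5q\quad\text{at }b,\qquad\qquad q'=\tfrac43\rho_\pm x-\tfrac32\rho_\pm q\quad\text{at }a_\pm .
\]
Each is a sum of $m$ copies of a planar saddle. The slopes are the positive solutions of
\[
\ve^2=\frac{k_b^2}{\frac{20}{49}+5k_b},\qquad \ve^2=\frac{k_\pm^2}{\rho_\pm(\frac43+\frac32k_\pm)},
\]
and the right hand sides are strictly increasing in $k_b$ and $k_\pm$.
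\end{proof}

\begin{lemma}\label{lem:connection}
There is a countable set $\cE\subset(0,\infty)$, independent of $m$, such that for $\ve\notin\cE$ no orbit goes from $b$ to $a_+$ or $a_-$.
\end{lemma}

\begin{proof}
Near $b$, the unstable manifold $W^u(b)$ is the graph of an $\rO(m)$-equivariant map $x\mapsto q(x)$, so $q(x)$ is radial. Each orbit in $W^u(b)$ therefore stays over a great circle through the poles, with $q$ tangent to that circle. So we may assume $m=1$ and write $z=\cos\varphi$ with $\varphi\in\R$.

Along a connecting orbit $-\frac17<\eta<\frac13$. In this range $V>0$ for every $\varphi$, so $q$ never vanishes. After a reflection we may assume $q>0$. The orbit is then the graph of a function $\eta_\ve$ on an interval $(0,j\pi)$, for some integer $j\geq1$, and
\[
\frac{\dd\eta_\ve}{\dd\varphi}=q=\ve\sqrt{V(\varphi,\eta_\ve)} .
\]
By Lemma \ref{lem:rest}, at the two ends we have
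\[
\eta_\ve=-\tfrac17+\left(\tfrac12k_b+o(1)\right)\varphi^2,\qquad
\eta_\ve=\tfrac13-\left(\tfrac12k_\pm+o(1)\right)(\varphi-j\pi)^2,
\]
where the sign in $k_\pm$ is $(-1)^j$.

Suppose that $\ve_1<\ve_2$ both admit a connection with the same $j$. Then $\eta_{\ve_2}-\eta_{\ve_1}$ is positive near $0$ and negative near $j\pi$. But at each of its zeros its derivative is $(\ve_2-\ve_1)\sqrt V>0$, a contradiction. So each $j$ occurs for at most one value of $\ve$.
\end{proof}

From now on we assume that $\ve\notin\cE$.

\subsection{The Hausdorff property}

Put
\[
K_-=D_-\cup W^u(b),\qquad K_+=D_+\cup W^s(a_+)\cup W^s(a_-).
\]

\begin{lemma}\label{lem:attractor}
The sets $K_\pm$ are compact and disjoint, and the following hold.
\begin{enumerate}
\item There is a smooth $F\colon X\to[0,1]$ with $F^{-1}(0)=K_-$, $F^{-1}(1)=K_+$, and $vF<0$ elsewhere.
\item There are smooth $\rO(m)$-invariant functions $f_\pm$ on $X$ with $\pm(\sigma+vf_\pm)>0$ on $K_\pm$.
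\end{enumerate}
\end{lemma}

\begin{proof}
Consider a non-constant orbit in $X_0$. If $\eta\to+\infty$ in forward time, its forward limit set lies in $D_-$. Otherwise the forward orbit stays in a compact subset of $X_0$, and $\eta$ is constant on its limit set. That set is connected and invariant, so it is one of the three zeros. Similarly, the backward limit set lies in $D_+$ or is a zero.

By monotonicity of $\eta$ and Lemma \ref{lem:connection}, every such orbit goes from an earlier to a later member of the list
\[
D_+,\quad \{a_+\},\quad \{a_-\},\quad \{b\},\quad D_- .
\]
This list is therefore a Morse decomposition. The points whose backward limit lies in the last two members form an attractor, and those whose forward limit lies in the first three form the dual repeller \cite[Ch.~II]{Con}. These sets are $K_-$ and $K_+$. Every attractor--repeller pair of a smooth flow on a closed manifold has a function as in (1); see \cite[Appendix]{FKLZ}.

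By Poincar\'e recurrence, an invariant probability measure on $K_-$ is carried by $D_-\cup\{b\}$. By Lemmas \ref{lem:D} and \ref{lem:rest}, $\sigma$ has negative mean for every such measure. Hence there is $T>0$ such that
\[
\sigma_T=\frac1T\int_0^T\sigma\circ\Phi_\tau\,\dd\tau
\]
is negative on $K_-$. Indeed, otherwise a weak limit of averages over longer and longer orbit segments would be an invariant measure with non-negative mean. The function
\[
f_-=\frac1T\int_0^T\!\!\int_0^\tau\sigma\circ\Phi_{\tau'}\,\dd\tau'\,\dd\tau
\]
satisfies $\sigma+vf_-=\sigma_T$. The construction of $f_+$ is the same.
\end{proof}

Fix $\delta\in(0,\frac12)$ such that $\sigma+vf_-<0$ on $\{F\leq\delta\}$ and $\sigma+vf_+>0$ on $\{F\geq1-\delta\}$.

\begin{proposition}\label{prop:hausdorff}
For $\ve\notin\cE$, the spacetime $(M,g_\ve)$ is null pseudoconvex and $\cN$ is a Hausdorff manifold.
\end{proposition}

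\begin{proof}
Along an orbit of \eqref{eq:flow}, the conditions $F>1-\delta$, $\delta\leq F\leq1-\delta$ and $F<\delta$ define three consecutive intervals, some of which may be empty. On the first, $s+f_+$ increases. On the third, $s+f_-$ decreases. The second has uniformly bounded length, because $vF$ is bounded away from zero there. Since $f_\pm$ and $\sigma$ are bounded, there is a constant $C$, independent of the orbit, such that
\begin{equation}\label{eq:noreturn}
s(\tau_2)\geq\min\{s(\tau_1),s(\tau_3)\}-C\qquad\text{whenever }\tau_1\leq\tau_2\leq\tau_3 .
\end{equation}

Consider the null geodesic segments with endpoints in a given compact set. On them $t$ is bounded by monotonicity. The function $y$ is bounded above by \eqref{eq:speed} and bounded away from zero by \eqref{eq:noreturn}. This proves null pseudoconvexity. Since $\dd\tau=\dd t/y$, these segments also have bounded $\tau$-length. So the flow of \eqref{eq:flow} is a free and proper action of $\R$ on $\cC$, and its quotient $\cN$ is a Hausdorff manifold.
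\end{proof}

Propositions \ref{prop:continuous} and \ref{prop:hausdorff} together give the following.

\begin{theorem}\label{thm:pseudoconvex}
For $\ve\in[1,\infty)\setminus\cE$ and every $n\geq3$, the spacetime $(M,g_\ve)$ is causally continuous and null pseudoconvex, but not causally simple.
\end{theorem}

\section{Contact geometry of the space of light rays}\label{sec:contact}

In this section we show that $\cN$ is overtwisted for every $\ve\notin\cE$. We first describe the contact form near the attractor, and then treat the cases $m=1$ and $m\geq2$ separately.

\subsection{Background on overtwisted contact manifolds}

We use the following known results.

\begin{enumerate}
\item[(F1)] A closed overtwisted contact manifold has no Liouville filling \cite{Eli,Nie,BEM}. A contact 3-manifold containing a Legendrian unknot with Thurston--Bennequin invariant zero is overtwisted \cite{Eli}.

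\item[(F2)] Let $W^{2m}$, $m\geq2$, be a Weinstein cobordism from $Y$ to $Z$ with a single critical point, of index $m$. Then $Z$ is obtained from $Y$ by Legendrian surgery. Equivalently, $Y$ is obtained from $Z$ by contact $(+1)$-surgery along the belt sphere \cite{Wei,CE}. The belt sphere is the intersection of $Z$ with the unstable manifold, and it is parametrized by flowing out a small round sphere in that manifold.

\item[(F3)] Consider the contact open book with page $D^*S^{m-1}$, $m\geq2$, and trivial monodromy. Contact $(+1)$-surgery along the zero section of a page changes the monodromy to a left-handed Dehn twist \cite{vK,Avd}. The result is the negative stabilization of the standard sphere $S^{2m-1}$, and it is overtwisted. For the last statement see \cite{Etn} if $m=2$ and \cite[Theorem 1.1]{CMP} if $m\geq3$.

\item[(F4)] Let $(Y,\ker\vartheta)$ be overtwisted, and let $\lambda_{\mathrm{st}}$ be the standard Liouville form on the disc $D^2(R)$ of radius $R$. Then $(Y\times D^2(R),\ker(\vartheta+\lambda_{\mathrm{st}}))$ is overtwisted for all sufficiently large $R$ \cite[\S3]{CMP}.
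\end{enumerate}

\subsection{The contact form near the attractor}

Write $f=f_-$ and put
\[
U=\{F<\delta\},\qquad U_0=U\cap X_0=U\setminus D_-,\qquad \Gamma=U\cap\{u=0\}.
\]

\begin{lemma}\label{lem:chart}
The map sending $(t,\ex)$ to the light ray through $(t,-f(\ex),\ex)\in\cC$ is an open embedding $\R\times U\to\cN$. The contact structure pulls back to the kernel of
\[
\alpha=-E\,\dd t+\beta,\qquad E=e^fu,\qquad \beta=\xi\cdot\dd x-P\,\dd f .
\]
Along $\Gamma$ one has $\dd E\wedge\beta\wedge(\dd\beta)^{m-1}\neq0$. On $U_0$ the form $\theta=\beta/E$ has symplectic differential.
\end{lemma}

\begin{proof}
The set $U$ is forward invariant, and over it $s+f$ has negative derivative along \eqref{eq:flow}. So the hypersurface $\{s+f=0,\ \ex\in U\}$ is transverse to the rays and meets each of them at most once. The formula for $\alpha$ follows from \eqref{eq:lambda}. The last two assertions are the condition $\alpha\wedge(\dd\alpha)^m\neq0$ at points with $E=0$ and $E>0$, respectively.
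\end{proof}

To describe $D_-$, rescale covectors to $P=1$. For each $(x,\xi)$ there is a unique $u\geq A$ with $\ve^2(u-A)(u+B)=|\xi|^2$. This identifies $\{P>0\}\subset X$ with $T^*S^m$, and gives
\begin{equation}\label{eq:Dminus}
D_-=\{(x,\xi):\ |z|\leq\tfrac12,\ \ve^{-2}|\xi|^2+AB\leq0\},\qquad \Gamma=\partial D_-,\qquad \beta/P=\lambda_{S^m}-\dd f .
\end{equation}
Here and below $\lambda_{S^k}$ is the canonical form of $T^*S^k$.

\subsection{Spacetimes of dimension three}

The following proof is a version, for an open surface, of the argument behind Giroux's criterion \cite{Gir}.

\begin{proposition}\label{prop:three}
If $m=1$ and $\ve\notin\cE$, then $\cN$ is overtwisted.
\end{proposition}

\begin{proof}
By \eqref{eq:Dminus}, $D_-$ consists of two closed discs $D_1$ and $D_2$. They are exchanged by the reflection in $\rO(1)$. This reflection also exchanges the two branches of $W^u(b)$. By Lemma \ref{lem:connection}, each branch has its forward limit set in $\Gamma$, and this set is connected. Hence one branch tends to $\partial D_1$ and the other to $\partial D_2$. So the component $\Omega$ of $U_0$ containing $b$ contains outer collars of both discs.

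Orient $\Omega$ by $\dd\theta$. For small $r>0$, let $c_i(r)$ be the circle $\{E=r\}$ near $\partial D_i$, oriented as the outer boundary of the collar $\{0<E\leq r\}$. By Lemma \ref{lem:chart}, $\beta$ restricts to a nowhere vanishing form on $\partial D_i$. Therefore
\[
\Big|\int_{c_i(r)}\theta\,\Big|=\frac1r\Big|\int_{c_i(r)}\beta\,\Big|\longrightarrow\infty\qquad\text{as }r\to0 .
\]
By Stokes' theorem $\int_{c_i(r)}\theta$ increases with $r$. So it tends to $-\infty$ as $r\to0$, and both collars have infinite area.

Let $\Delta_0\supset D_1$ be the disc bounded by $c_1(r)$, with $r$ so small that $\int_{\partial\Delta_0}\theta<0$. In the collar of $D_2$ choose a closed disc of area greater than $|\int_{\partial\Delta_0}\theta|$. Join it to $\Delta_0$ by a band in $\Omega$, and thicken the union slightly. We obtain a smooth closed disc $\Delta_1\subset D_1\cup\Omega$ containing $\Delta_0$ in its interior. By Stokes' theorem $\int_{\partial\Delta_1}\theta>0$. By continuity there is a smooth disc $\Delta$ between $\Delta_0$ and $\Delta_1$ with $\int_{\partial\Delta}\theta=0$.

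Choose a smooth function $T$ on $\Delta$ whose restriction to $\partial\Delta$ is a primitive of $\theta$. The graph $\{t=T\}$ is an embedded disc in $\R\times U$ with Legendrian boundary. Along this boundary $\partial_t$ is transverse to the disc. It is also transverse to the contact planes, because $E>0$ there. So the Seifert framing and the contact framing agree, and (F1) applies.
\end{proof}

\subsection{Spacetimes of dimension at least four}

Now let $m\geq2$. Away from the poles we write $T^*S^m=T^*S^{m-1}\times T^*(-1,1)$, with momenta $L\in T^*S^{m-1}$ and $p$ conjugate to $z$. Consider
\[
\Sigma=\{|L|^2+p^2+z^2=\tfrac14\},\qquad\text{with contact form}\quad \lambda_{S^{m-1}}+\tfrac12(p\,\dd z-z\,\dd p).
\]
The polar angle in the $(z,p)$-plane exhibits $\Sigma$ as the contact open book with page $D^*S^{m-1}$ and trivial monodromy.

\begin{lemma}\label{lem:Gamma}
The manifold $(\Gamma,\ker\beta)$ is $\rO(m)$-equivariantly contactomorphic to $\Sigma$.
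\end{lemma}

\begin{proof}
We use \eqref{eq:Dminus} and work over $|z|<3/4$, where $B>0$. For $r\in[0,1]$ put
\[
G_r=(1-r)\left(\ve^{-2}|\xi|^2+AB\right)+r\left(|L|^2+p^2+z^2-\tfrac14\right).
\]
Then $G_r=\mathcal K_r+(z^2-\frac14)\,\chi_r(z)$, where $\mathcal K_r$ is a positive definite quadratic form in the momenta and $\chi_r>0$. The compact hypersurfaces $\{G_r=0\}$ deform $\Gamma$ into $\Sigma$.

The form $\lambda_\nu=\lambda_{S^m}-\nu\,\dd(zp)$ has Liouville field
\[
\mathcal Z_\nu=L\partial_L+(1-\nu)\,p\,\partial_p+\nu z\,\partial_z ,
\qquad\text{and}\qquad
\mathcal Z_\nu G_r=2\mathcal K_r+\nu\,(z\partial_z-p\,\partial_p)G_r .
\]
At points of $\{G_r=0\}$ with $\mathcal K_r=0$ we have $z=\pm\frac12$, and the coefficient of $\nu$ is positive. By compactness, there is a small $\nu>0$ with $\mathcal Z_\nu G_r>0$ on $\{G_r=0\}$ for all $r$. So $\lambda_\nu$ is a contact form on all these hypersurfaces. On $\Sigma$ it remains contact as $\nu$ is moved to $\frac12$.

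On $\Gamma$, the forms $\lambda_\nu$ and $\lambda_{S^m}-\dd f$ have the same differential. Its kernel is spanned by the Hamiltonian vector field of $\frac12G_0$, which is \eqref{eq:hamilton} with $u=0$ and $P=1$. On this vector field the two forms take the values
\[
\tfrac12\mathcal Z_\nu G_0>0\qquad\text{and}\qquad \ve^{-2}|\xi|^2-\dot f=-(\dot s+\dot f)>0 .
\]
So all their convex combinations are contact forms. All these deformations are $\rO(m)$-invariant, and the lemma follows from the equivariant Gray stability theorem.
\end{proof}

On $X_0$ define $\vartheta=q\cdot\dd x-\dd\eta$. Let $Y=\{F=\delta/2\}$. This is a closed hypersurface in $U_0$, transverse to $v$.

\begin{lemma}\label{lem:Y}
The form $\vartheta$ defines an overtwisted contact structure on $Y$.
\end{lemma}

\begin{proof}
\emph{The Liouville form.} On $U_0$ put $\mu=e^{-f}\vartheta$. Then
\[
\theta=e^{-f}(q\cdot\dd x-\eta\,\dd f)=\mu+\dd(e^{-f}\eta),
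\]
so $\dd\mu$ is symplectic by Lemma \ref{lem:chart}. From \eqref{eq:reduced} and the differential of $|q|^2=\ve^2V$ we get
\[
\vartheta(v)=0,\qquad \iota_v\dd\vartheta=\tfrac12uV_\eta\,\vartheta=-\sigma\vartheta .
\]
Hence $\iota_v\dd\mu=-(\sigma+vf)\mu$. So the Liouville field of $\mu$ is a positive multiple of $v$. In particular, $\vartheta$ is a contact form on $Y$.

\emph{The positive boundary.} Near $\Gamma$ consider the defining function $\kappa=E/P$. Where $u>0$ it equals $e^f/\eta$, and \eqref{eq:reduced} gives
\[
v(\log\kappa)=vf-\frac{uV}{\eta}=\sigma+vf-u\Big(\frac{B-A}2+\frac uP\Big).
\]
This is negative near $\Gamma$. Choose a thin collar $\{0\leq\kappa\leq\kappa_0\}$, disjoint from $Y$ and $b$, in which $v\kappa<0$ for $\kappa>0$. Let $Z=\{\kappa=\kappa_0\}$. The function $e^{-f}\eta$ is constant on $Z$, so $\mu|_Z=\theta|_Z$. Thus $\beta$ is a contact form on each level of $\kappa$ in the collar, and on $Z$ it defines $\ker\mu$. By equivariant Gray stability and Lemma \ref{lem:Gamma}, $(Z,\ker\mu)$ is equivariantly contactomorphic to $\Sigma$.

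\emph{The cobordism.} Let $W\subset U_0$ be obtained from $\{F\leq\delta/2\}$ by removing $D_-$ and $\{0\leq\kappa<\kappa_0\}$. Then $(W,\mu)$ is a compact Liouville cobordism from $Y$ to $Z$. The only zero of its Liouville field is the hyperbolic point $b$, of index $m$. By \eqref{eq:reduced}, on $W$ we have
\[
\langle q,\nabla V\rangle'=\tfrac12|\nabla V|^2+O\big(|q|\,|\nabla V|+|q|^2\big).
\]
So for small $r>0$ the function $G=\eta+r\langle q,\nabla V\rangle$ satisfies $G'\geq c_0(|q|^2+|\nabla V|^2)$ with $c_0>0$. Thus $G$ is a Morse function with $b$ as its only critical point, and the Liouville field is gradient-like for it. By changing $G$ along the flow lines in collars of $Y$ and $Z$, we can make it constant on each of them. Hence $W$ is a Weinstein cobordism as in (F2).

\emph{The belt sphere.} By Lemma \ref{lem:connection}, every non-constant orbit in $W^u(b)$ tends to $\Gamma$, so it crosses $Z$ exactly once. The belt sphere is therefore an $\rO(m)$-orbit with stabilizer $\rO(m-1)$, and its parametrization is equivariant. Points of $\Sigma$ with $L\neq0$ have stabilizer $\rO(m-2)$. So the belt sphere corresponds to an orbit $\{L=0,\ (z,p)=\mathrm{const}\}$. This is the zero section of a page, with its standard parametrization up to the antipodal map. By (F2) and (F3), $Y$ is an overtwisted sphere.
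\end{proof}

\begin{proposition}\label{prop:higher}
If $m\geq2$ and $\ve\notin\cE$, then $\cN$ is overtwisted.
\end{proposition}

\begin{proof}
The hypersurface $Y$ is transverse to $v$ and meets each orbit at most once. Hence $\{(t,y,\ex)\in\cC:\ \ex\in Y\}$ embeds as an open subset of $\cN$. With $E=1$, its contact form is
\[
-\dd t+\eta\,\dd y+y\,q\cdot\dd x=\dd\zeta+y\,\vartheta,\qquad \zeta=y\eta-t .
\]
Put $r=1/y$. We have found in $\cN$ a copy of
\[
\big(Y\times\{(r,\zeta):r>0\},\ \ker(\vartheta+r\,\dd\zeta)\big).
\]

The half-plane contains a translate of $D^2(R)$ for every $R$. On it $r\,\dd\zeta=\lambda_{\mathrm{st}}+\dd\psi$ for some function $\psi$. Since $Y$ is closed, the Reeb flow $\mathcal R_\tau$ of $\vartheta$ is complete. The diffeomorphism
\[
(\ex,r,\zeta)\longmapsto\big(\mathcal R_{-\psi(r,\zeta)}(\ex),\,r,\,\zeta\big)
\]
of $Y\times D^2(R)$ pulls $\vartheta+r\,\dd\zeta$ back to $\vartheta+\lambda_{\mathrm{st}}$. The claim now follows from Lemma \ref{lem:Y} and (F4).
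\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For $\ve\in(0,\frac1{100}]\setminus\cE$ and every $n\geq3$, the spacetime $(M,g_\ve)$ is causally simple, and its space of light rays is a Hausdorff overtwisted contact manifold. In particular, this space is not contactomorphic to an open subset of any cosphere bundle.
\end{theorem}

\begin{proof}
The first assertion combines Propositions \ref{prop:simple}, \ref{prop:hausdorff}, \ref{prop:three} and \ref{prop:higher}. For the second, an overtwisted disc in a cosphere bundle $ST^*S$ would lie over the interior of a compact domain in $S$. It would then lie in the cosphere bundle of the double of this domain. That bundle is filled by the unit codisc bundle, which contradicts (F1).
\end{proof}

\begin{remark}
The phenomenon does not depend on the fundamental group. For $n\geq4$ the manifold $M$ is simply connected. For $n=3$, the estimate \eqref{eq:noreturn} and the overtwisted disc lift to the universal cover. This gives a stably causal metric on $\R^3$ whose space of light rays is Hausdorff and overtwisted. We do not know whether there is a causally simple example on a contractible manifold.
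\end{remark}

\end{document}
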